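# Knots and threaded links printed by light in the Belousov-Zhabotinsky medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scroll waves in the photosensitive Belousov-Zhabotinsky reaction rotate around filaments that can be shaped with light. Existing protocols produce rings and threaded rings. Here we prove that, in the modified Oregonator equations with the parameter values used for threaded rings, one projector on one side of a resting gel can create filaments in the form of any knot, link or threaded link. The time dependence of the light addresses depth, writing a faint image that the reaction develops to large amplitude. One gel thickness and one exposure schedule serve for every link. The result holds in a sufficiently thick and weakly absorbing gel, where the filaments keep their topology for any prescribed number of oscillations under dim uniform light.

---

Rotating waves organize the activity of many chemical and biological media, including the Belousov-Zhabotinsky (BZ) reaction and heart muscle [1]. In three dimensions they turn about filaments, along which the phase of the local cycle is undefined. Winfree and Strogatz recognized that filaments may be knotted and linked [2], and simulations have followed such configurations for many rotations [3]. These simulations begin from concentration fields prescribed throughout the volume. An experimenter controls only what is applied at the surface.

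In the photosensitive BZ reaction, light that is absorbed as it crosses the gel can erase part of a wave and leave a scroll ring [4,5]. Cincotti *et al.* added a photo-bleached wave source and a second cut to obtain a ring threaded by two further filaments, which they named a thring [6]. They found numerically that small thrings swim, and colonies of these swimmers were studied in [7]. They also identified the creation of knots by light templating as an open goal. Arbitrary knots can be written as zeros of explicit functions [8], arbitrary links occur in solutions of other field equations [9], and knotted light has been proposed for imprinting vortices on condensates [10]. We know of no method, however, for reaching a knotted state of the BZ medium from rest.

In this Letter we give a light templating protocol for every *threaded link*, meaning any finite collection of disjoint oriented loops and arcs, with the arcs ending on the faces of the gel. This includes all knots and links, with the thring as a special case. The protocol needs no defect, blocking disc or cutting lamp. The results are analytical, with proofs in the Supplemental Material.

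We use the modified Oregonator equations [11],

$$
\begin{aligned}
\partial_t u&=\tfrac1\varepsilon\big(u(1-u)+w(\beta-u)\big)+\nabla^2u,\qquad \partial_t v=u-v,\\
\partial_t w&=\tfrac1{\varepsilon'}\big(\Phi+\gamma v-w(\beta+u)\big)+\delta\nabla^2w,
\end{aligned}\tag{1}
$$

for the activator $u$, oxidized catalyst $v$ and bromide $w$, and write $X=(u,v,w)$. As in [6], $\varepsilon=0.125$, $\varepsilon'=0.00139$, $\beta=0.002$, $\gamma=1.16$ and $\delta=1.12$, and the ambient light level is $\Phi_0=0.013$. The gel is a box of thickness $H$ with no-flux boundaries. A projector illuminates the face $z=0$, so by the Lambert-Beer law [4,5]

$$
\Phi=I(x,y,t)\,e^{-\kappa z}.\tag{2}
$$

Some absorption is essential, since for $\kappa=0$ nothing would depend on $z$. We call $\nu=\kappa H$ the optical thickness. Positions $\mathbf r=(x,y,z)/H$ range over a box $\Omega$ of unit height. Initially each depth is in the steady state of the kinetics for the ambient light $\Phi_0e^{-\kappa z}$ that reaches it.

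At one quarter of the ambient level, $\Phi_1=0.00325$, the steady state has two unstable directions, with growth rates $\lambda_1>\lambda_2>0$. Its unstable manifold has a parametrization $W(\eta)$, $\eta\in\mathbb R^2$, in which the trajectories of the kinetics are

$$
t\mapsto W(e^{\Lambda t}\eta),\qquad \Lambda=\operatorname{diag}(\lambda_1,\lambda_2).\tag{3}
$$

We show that this surface is a disc bounded by a periodic orbit $\Gamma$, and that it projects one-to-one onto a region $U$ of the $(u,v)$ plane. On $\Gamma$ the activator rises above $0.19$, more than sixty times its resting value. For $\mathbf c\in U$, the corresponding filament is the set on which $(u,v)=\mathbf c$. It is oriented by the vorticity $\mathbf B=\nabla u\times\nabla v$.

The protocol has three stages. First, a spatially uniform sequence takes the gel from rest to the neighbourhood of the unstable state. Second, a patterned exposure lasting one time unit writes a latent image. Third, the light is held at $\Phi_1$ while the image develops. Thus

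$$
I=I_0(t)+\sum_{k=1}^{N}c_k(x,y)\,h_k(t)\quad(t\le t_1),\qquad I=\Phi_1\quad(t>t_1),\tag{4}
$$

where the waveforms $h_k$ are supported in $[t_1-1,t_1]$. With suitable masks $c_k$, this prints any smooth three-dimensional pattern of states on the disc.

**Theorem 1.** *Fix $K,\sigma,\tau>0$. For every sufficiently small optical thickness $\nu>0$ there are times $t_1<t_2$, waveforms $I_0,h_1,\dots,h_N$ and a thickness $H_0$ with the following property. For any $H\ge H_0$, any $\Omega$, and any template $\psi:\Omega\to\mathbb R^2$ with $\|\psi\|_{C^2}\le K$, there are masks for which $0.003\le I\le0.014$ and the solution of (1) satisfies*

$$
\big|X(\mathbf r,t_2+t)-W\big(e^{\Lambda t}\psi(\mathbf r)\big)\big|\le\sigma,\qquad 0\le t\le\tau.\tag{5}
$$

*The derivative of this difference along each axis of $\Omega$ obeys the same bound, at distance at least $\sigma$ from the two walls normal to that axis.*

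The mechanism is that different depths receive slightly different light, and so have slightly different growth rates. They can therefore be distinguished by their response to a signal in time. An identity special to the Oregonator, Eq. (S5), shows that this distinction survives along the whole passage from ambient to dim light.

Several ingredients have earlier sources. Driving an oscillator to its phaseless state is Winfree's singular stimulus [1]. Exploiting an expansion in the gain of a shared input is familiar from composite pulses and ensemble control [12]. Steering along a branch of steady states follows Coron and Trélat [13]. The geometry of the disc rests on the known competitive structure of the Oregonator [14].

To obtain a knot, take a template that vanishes on it. For example, identify $\mathbb R^2$ with $\mathbb C$ and use centred coordinates in which the faces are $z=\pm1$. Then

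$$
\psi=(x^2+y^2-1+iz)^2-\tfrac14(x+iy)^3
$$

has two zeros in each half-plane bounded by the $z$ axis. They make three half turns about each other in one circuit, and so trace a trefoil. A localized version of the solid angle construction [15] supplies templates for all threaded links with a single bound $K$, which gives the main result.

**Theorem 2.** *Fix a compact set $Q\subset U$ and $\sigma,\tau>0$. There are values of $H$ and $\kappa$, and a single schedule $t_1,t_2,I_0,h_k$, for which the following holds. Every threaded link $L$ can be positioned in a sufficiently wide gel, and masks can be chosen with $0.003\le I\le 0.014$, so that throughout $t_2\le t\le t_2+\tau$:*

*(a) for every $\mathbf c\in Q$, the entire set $\{(u,v)=\mathbf c\}$ lies in a tube around $L$ and is isotopic to $L$ as an oriented curve, with $\mathbf B\ne0$ on it;*

*(b) outside the tube, $X$ is within $\sigma$ of the oscillation $\Gamma$, and $(u,v)$ winds once around $\mathbf c$ on each meridian of the tube.*

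The topology therefore does not depend on which concentrations in $Q$ are used to locate the filament, and there are no stray filaments. Only the masks and the width of the gel change with $L$. During the interval in question the light is constant and unpatterned.

In summary, we have extended light templating from the thring to every knot, link and threaded link, using the same reaction-diffusion equations and a single light source.

The result has definite limits. We have no numerical values for the thresholds on $\nu$ and $H$, so the half-wavelength layer of [6] is not covered. The protocol passes close to an unstable state and will demand precise illumination. The filaments develop in dim light, where the medium is oscillatory, and in the interval that we control their core width is set by the template rather than by diffusion. We have not proved that they become self-sustained scroll waves when ambient light is restored, or that any of them swim. These are natural questions for simulation and experiment.

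---

# Supplemental Material

## I. Steady States

Write the kinetics as $\dot X=f(X)+\Phi\,\mathbf e$, where $\mathbf e=(0,0,1/\varepsilon')$. The map $f$ is quadratic, with Jacobian

$$
J=\begin{pmatrix}(1-2u-w)/\varepsilon&0&-(u-\beta)/\varepsilon\\ 1&-1&0\\ -w/\varepsilon'&\gamma/\varepsilon'&-(u+\beta)/\varepsilon'\end{pmatrix}.\tag{S1}
$$

For $0\le\Phi\le0.014$ the vector field does not point outward on any face of the box

$$
\beta+10^{-6}\le u\le1,\qquad0\le v\le1,\qquad0\le w\le300.
$$

This box is therefore forward invariant for the kinetics and for (1) [16]. All real solutions below remain in it.

Put $q=u-\beta$ and $b=\beta(1-\beta)$. The steady states with $q>0$ satisfy

$$
v=u,\qquad w=u(1-u)/q,\qquad\Phi=w(u+\beta)-\gamma u.\tag{S2}
$$

At these states $\chi(\lambda,q)=\varepsilon\varepsilon'\det(\lambda-J)$ is given by

$$
\begin{aligned}
\chi&=(\lambda+1)(\varepsilon\varepsilon'\lambda^2+g_1\lambda+g_0)+\gamma q,\\
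g_1&=\varepsilon'(q+b/q)+\varepsilon(q+2\beta),\qquad g_0=2q^2+(4\beta-1)q+2\beta b/q.
\end{aligned}\tag{S3}
$$

Differentiating (S2) gives $d\Phi/dq=-\chi(0,q)/q$, which is negative because $\gamma>1$. There is thus a unique steady state $X_*(\Phi)$, analytic in $\Phi$. At $\Phi_0$ it has $0.0028<u<0.003$. At $\Phi_1$ it is $X_1=(0.01,0.01,1.2375)$, with $q=0.008$, $g_1=0.001857925$ and $g_0=-0.00681$.

Substitution at $X_1$ gives $\chi(0.72)>0$, $\chi(1.3)<0$ and $\chi(1.42)>0$. The roots sum to less than $-11.6$, so

$$
\lambda_3<-13,\qquad0.72<\lambda_2<1.3<\lambda_1<1.42.\tag{S4}
$$

**Lemma 1.** *For $0<q\le0.008$, the polynomials $\chi$ and $\partial_q\chi$ have no common zero with $\operatorname{Re}\lambda\ge0$. For $q=0.008$ they have no common zero at all.*

*Proof.* From (S3),

$$
\chi-q\,\partial_q\chi=(\lambda+1)\Big[\varepsilon\varepsilon'\lambda^2+2\Big(\varepsilon\beta+\frac{\varepsilon'b}{q}\Big)\lambda+\frac{4\beta b}{q}-2q^2\Big].\tag{S5}
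$$

All coefficients in the square bracket are positive, since $q^3<2\beta b$. Its zeros therefore have negative real part. At $q=0.008$ the bracket divided by $\varepsilon\varepsilon'$ has linear coefficient less than $7$, so it is positive at $\lambda_3<-13$. ∎

## II. The Unstable Manifold

For complex $s$ in a small disc $|s|\le s_0$, let $J_s$ be the Jacobian at $X_*(\Phi_1e^s)$. Let $\Lambda_s$ be the diagonal matrix of its two unstable eigenvalues, and let the columns of $V_s$ be corresponding eigenvectors. These can be taken analytic in $s$ and real for real $s$. We choose $s_0$ so that the real parts of the eigenvalues obey (S4).

With $f_2$ the quadratic part of $f$, consider

$$
G(\eta)=V_s\eta+\int_0^\infty e^{J_st}f_2\big(G(e^{-\Lambda_st}\eta)\big)\,dt.
$$

Since $1.42<2\times0.72$, the right side is a contraction near $V_s\eta$, for analytic functions on a small ball with the norm $\sup|G(\eta)|/|\eta|$. The fixed point is analytic in $(s,\eta)$.

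Set $W_s=X_*(\Phi_1e^s)+G$. By variation of constants, $W_s(e^{\Lambda_st}\eta)$ solves the kinetics at light level $\Phi_1e^s$. For real $s$, the flow extends $W_s$ to an injective immersion of $\mathbb R^2$, smooth in $(s,\eta)$. Write $W=W_0$ and $M=W(\mathbb R^2)$, and let $\Pi$ denote the $(u,v)$ components of $W$.

**Lemma 2.** *There is a periodic orbit $\Gamma$ such that $W(\eta)\to\Gamma$ as $|\eta|\to\infty$. The map $\Pi$ is a diffeomorphism onto the region $U$ enclosed by the projection of $\Gamma$. The maximum of $u$ on $\Gamma$ exceeds $0.19$.*

*Proof. The surface is a graph.* The difference $d$ of two trajectories obeys $\dot d=Jd$, with $J$ evaluated at their midpoint. Reverse time and change the sign of $d_v$. By (S1), all off-diagonal entries become nonnegative. The entries $(u-\beta)/\varepsilon$, $1$ and $\gamma/\varepsilon'$ form a cycle and have positive lower bounds. Hence backward evolution preserves the cone

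$$
\mathcal K=\{d_u\ge0,\ d_v\le0,\ d_w\ge0\},
$$

and in one time unit it carries a fixed neighbourhood of the direction $\mathbf e$ into $\mathcal K$.

By the Perron-Frobenius theorem, the left eigenvector for $\lambda_3$ at $X_1$ can be taken strictly positive on $\mathcal K\setminus\{0\}$. It annihilates the unstable plane, so chords of $M$ near $X_1$ avoid $\pm\mathcal K$. Every pair of points of $M$ flows backward to $X_1$. It follows that no chord of $M$ lies in $\pm\mathcal K$, and none lies in the above neighbourhood of $\pm\mathbf e$. Thus $M$ is a Lipschitz graph $w=h(u,v)$, and $\Pi$ is a diffeomorphism onto a bounded open set $U$.

*Its boundary is a cycle.* Extend $h$ to a Lipschitz function on the plane. The flow on $\overline M$ is then described by a planar system with just one equilibrium in $\overline U$, and this lies in $U$. For $\eta\ne0$ the trajectory $\Pi(e^{\Lambda t}\eta)$ leaves every compact subset of $U$. By the Poincaré-Bendixson theorem it spirals towards a periodic orbit in $\partial U$.

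Such a cycle attracts a one-sided neighbourhood, so nearby trajectories approach the same cycle, locally uniformly. Since $\mathbb R^2\setminus\{0\}$ is connected, there is only one such cycle, and convergence is uniform on $|\eta|=1$. Its lift $\Gamma$ therefore satisfies $W(\eta)\to\Gamma$ as $|\eta|\to\infty$, and the cycle is all of $\partial U$.

*The cycle is large.* Put $\tilde u=u-0.01$, $\tilde v=v-0.01$ and $\tilde w=1.2375-w$. The kinetics become

$$
\varepsilon\dot{\tilde u}=(u-\beta)\tilde w-(u-\beta+0.2495)\tilde u,\qquad
\dot{\tilde v}=\tilde u-\tilde v,\qquad
\varepsilon'\dot{\tilde w}=1.2375\,\tilde u-\gamma\tilde v-(u+\beta)\tilde w.
$$

Consider the region

$$
0<\tilde u\le0.18,\qquad\tilde v\le\tilde u/2,\qquad\tilde w\ge0.58\,\tilde u/(u+\beta).
$$

In it, $\varepsilon\dot{\tilde u}\ge A(u)\tilde u$, where

$$
A(u)=0.58\,\frac{u-\beta}{u+\beta}-(u-\beta)-0.2495.
$$

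This function is concave and exceeds $0.129>\varepsilon$ at both $u=0.01$ and $u=0.19$. Hence $\dot{\tilde u}>\tilde u$. On the face $\tilde v=\tilde u/2$ we then have $\dot{\tilde v}<\dot{\tilde u}/2$, so the flow enters.

On the face $\tilde w=0.58\,\tilde u/(u+\beta)$ we have $\varepsilon'\dot{\tilde w}\ge0.0775\,\tilde u$. With $\vartheta=0.012/(u+\beta)\in(0,1]$,

$$
\varepsilon'\frac d{dt}\frac{0.58\,\tilde u}{u+\beta}=\frac{0.58\,\varepsilon'}{0.012\,\varepsilon}\,\vartheta^2A\,\tilde u
\le0.54\,\vartheta^2\Big(0.3225-\frac{0.58}3\vartheta\Big)\tilde u<0.071\,\tilde u,
$$

so the flow enters here too. Every trajectory in the region therefore reaches $u=0.19$.

The eigenvector for $\lambda_1$ has $\tilde v/\tilde u=1/(1+\lambda_1)<1/2$ and $\tilde w/\tilde u=(\varepsilon\lambda_1+0.2575)/0.008>52>0.58/0.012$. It points into the region, so $M$ reaches $u=0.19$. Since $U$ is open, $\Gamma$ goes beyond this value. ∎

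We choose the signs of the eigenvectors so that $\Pi$ preserves orientation.

## III. Writing the Depth Profile

Put $\zeta=z/H$ and $s=-\nu\zeta$. Without diffusion, a vertical column of gel obeys

$$
\dot X=f(X)+e^sI(t)\,\mathbf e.\tag{S6}
$$

Let $Z$ be the Taylor polynomial of $X$ of degree $n$ in $s$ at $s=0$. It obeys (S6) with all products truncated modulo $s^{n+1}$. This is a control system of dimension $N=3(n+1)$. For constant $I=\Phi$ it has an equilibrium $Z_*(\Phi)$, the Taylor polynomial of $X_*(\Phi e^s)$.

**Lemma 3.** *For each $n$ there are $t_1$, $I_0$ and $h_1,\dots,h_N$ as in (4), and smooth functions $c_k$ on a neighbourhood of $Z_*(\Phi_1)$, with the following property. For each $Z$ in this neighbourhood, the input $I_0+\sum_kc_k(Z)h_k$ takes values in $[0.003,0.014]$ and steers $Z_*(\Phi_0)$ to $Z$ at time $t_1$.*

*Proof.* The Hautus test [17] states that a linear system $\dot D=\mathcal AD+\mathcal B\iota$ is controllable if $(D,\iota)\mapsto(\mathcal A-\lambda)D+\mathcal B\iota$ is onto for every complex $\lambda$. It is stabilizable by linear feedback if this holds whenever $\operatorname{Re}\lambda\ge0$.

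For the linearization at $Z_*(\Phi)$, we must solve

$$
\big(J(s)-\lambda\big)D(s)+e^s\iota\,\mathbf e=R(s)\pmod{s^{n+1}}
$$

for arbitrary $R$, with $\iota$ independent of $s$. Here $J(s)$ and $q(s)$ are evaluated at $X_*(\Phi e^s)$. The second row determines $D_u$ from $D_v$. The first row then determines $D_w$, because $q(0)\ne0$. The third row reduces to

$$
\frac{\chi(\lambda,q(s))}{q(s)}\,D_v(s)+e^s\iota=\text{a given polynomial}\pmod{s^{n+1}}.
$$

If $\chi(\lambda,q(0))\ne0$, this can be solved for $D_v$. Suppose instead that $\chi$ vanishes but $\partial_q\chi$ does not. Since $q'(0)\ne0$, the coefficient of $D_v$ is $s$ times an invertible series. Then $\iota$ matches the constant term and $D_v$ matches the rest. By Lemma 1, the linearization is stabilizable for all $\Phi\in[\Phi_1,\Phi_0]$ and controllable at $\Phi_1$.

A stabilizing feedback gain, together with its quadratic Lyapunov function, also works for nearby $\Phi$. By compactness there is $\rho>0$ such that every state within $\rho$ of any $Z_*(\Phi)$ can be driven asymptotically to $Z_*(\Phi)$ with $|I-\Phi|\le10^{-4}$. Apply this at finitely many closely spaced levels, each for a finite time. This brings $Z_*(\Phi_0)$ as close as we wish to $Z_*(\Phi_1)$. The resulting input is a fixed function of time, so no measurement of the gel is involved.

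By controllability at $\Phi_1$, there are $N$ smooth waveforms $h_k$, supported in a unit interval, whose linear responses form a basis. The implicit function theorem gives a neighbourhood of $Z_*(\Phi_1)$ in which any point is steered exactly to any other by $I=\Phi_1+\sum_kc_kh_k$. The coefficients depend smoothly on the endpoints, and we may take $|I-\Phi_1|\le10^{-4}$. Run the first stage until it enters this neighbourhood, and append this step. ∎

## IV. Development of the Image

Replace $\psi$ by its Bernstein polynomial $p(x,y,\zeta)$ of degree $m$ in $\zeta$. The $C^1$ error is $O(K/\sqrt m)$, and the coefficients of $p$ are bounded in $C^2$ in terms of $K$ and $m$. Lateral derivatives here are taken in the scaled coordinates of $\Omega$.

Fix $m$, depending only on $K,\sigma,\tau$, so that $W(e^{\Lambda t}p)$ is within $\sigma/3$ of $W(e^{\Lambda t}\psi)$ in $C^1$ for $0\le t\le\tau$. In this section, constants do not depend on $\nu$, $\psi$ or $\Omega$. Set

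$$
n=2m+2,\qquad e^{-0.72\,T}=\nu^{m+1},\qquad t_2=t_1+T.
$$

The latent image that we aim to write is

$$
Y(s)=W_s\big(e^{-\Lambda_sT}p(x,y,-s/\nu)\big).\tag{S7}
$$

On the fixed complex disc $|s|\le s_0$ we have $|p|\le C\nu^{-m}$, so the argument of $W_s$ is $O(\nu)$. Thus, for small $\nu$, $Y$ is analytic on this disc and

$$
Y(s)-X_*(\Phi_1e^s)=O(\nu).
$$

The same estimate holds for its first two lateral derivatives. By Cauchy's estimates, the degree $n$ Taylor polynomial $Z_Y$ of $Y$ is within $O(\nu)$ of $Z_*(\Phi_1)$. Lemma 3 therefore applies, and we define the masks to be $c_k(Z_Y(x,y))$. They are uniformly bounded in $C^2$.

Let $\bar X$ solve (S6) with this illumination, starting from $X_*(\Phi_0e^s)$. At time $t_1$ it has the same Taylor polynomial as $Y$. Both functions have uniformly bounded $s$-derivatives through order $n+1$, also after a lateral differentiation. Since $|s|\le\nu$ and $\partial_\zeta=-\nu\partial_s$,

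$$
\|\bar X(t_1)-Y\|_{C^1(\Omega)}\le C\nu^{n+1}.\tag{S8}
$$

Under the constant input $\Phi_1$, the state $Y$ evolves in time $t$ into

$$
Y_t=W_s\big(e^{\Lambda_s(t-T)}p\big).
$$

This is uniformly bounded in $C^1(\Omega)$ for $0\le t\le T+\tau$.

Use the Euclidean norm in an eigenbasis at $X_1$. By (S4), $\langle d,Jd\rangle\le1.44|d|^2$ throughout a small ball around $X_1$. The trajectory $Y_t$ stays in the ball of half this radius, except during a final interval of bounded length, on which we use the bound on $J$ in the invariant box. As long as $\bar X$ remains close to $Y_t$, Gronwall's inequality gives

$$
|\bar X(t_1+t)-Y_t|\le C\nu^{n+1}e^{1.44t}.
$$

The right side is $O(\nu)$ for $t\le T+\tau$, because $e^{1.44T}=\nu^{-2m-2}$ and $n+1=2m+3$. The two solutions therefore do remain close.

The difference $D$ of their spatial derivatives obeys

$$
\dot D=J(\bar X)D+\big(J(\bar X)-J(Y_t)\big)\partial Y_t,
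$$

so the same argument gives $|D|\le C(1+T)\nu$. This tends to zero with $\nu$, since $T=O(\log(1/\nu))$.

Finally, $Y_{T+t}=W_s(e^{\Lambda_st}p)$ differs from $W(e^{\Lambda t}p)$ by $O(\nu)$ in $C^1$. For all sufficiently small $\nu$ we conclude that

$$
\big\|\bar X(t_2+t)-W(e^{\Lambda t}\psi)\big\|_{C^1(\Omega)}\le2\sigma/3,\qquad0\le t\le\tau.\tag{S9}
$$

## V. The Effect of Diffusion

Now fix $\nu$ and put $\mu=1/H$. In the coordinates $\mathbf r$, the diffusion coefficients are $\mu^2$, $0$ and $\delta\mu^2$. The function $\bar X$ does not depend on $\mu$. On $0\le t\le t_2+\tau$, both $\bar X$ and $\partial_t\bar X$ are bounded in $C^2(\Omega)$. Constants in this section may depend on $\nu$, but not on $\mu$, $\psi$ or $\Omega$.

Extend all functions to $\mathbb R^3$ by even reflection in the walls. Let $S_t$ be the diffusion semigroup, which acts as the identity on $v$. The error $E=X-\bar X$ satisfies

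$$
E(t)=(S_t-1)\bar X(0)+\int_0^t(S_{t-t'}-1)\,\partial_t\bar X(t')\,dt'+\int_0^tS_{t-t'}\big[f(X)-f(\bar X)\big](t')\,dt'.\tag{S10}
$$

The reflected functions $\bar X(0)$ and $\partial_t\bar X$ are Lipschitz, and the heat kernel has width $O(\mu)$. The first two terms are therefore $O(\mu)$. Since $f$ is Lipschitz on the invariant box, Gronwall's inequality gives $|E|\le C\mu$.

Next differentiate (S10) along axis $j$. Let $d_j$ be the distance to the nearest reflection plane normal to that axis, and put

$$
\rho_j=\mu+e^{-d_j/\mu}.
$$

The functions $\partial_j\bar X(0)$ and $\partial_j\partial_t\bar X$ are bounded, and are Lipschitz between consecutive planes. The Gaussian tail of the heat kernel then bounds the first two differentiated terms by $C\rho_j$. In the last term,

$$
\big|\partial_j[f(X)-f(\bar X)]\big|\le C\big(|\partial_jE|+\mu\big).
$$

Moreover $\rho_j(\mathbf r')\le e^{|\mathbf r-\mathbf r'|/\mu}\rho_j(\mathbf r)$, which implies $S_t\rho_j\le C\rho_j$ on our time interval. Gronwall's inequality for $\sup|\partial_jE|/\rho_j$ now yields

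$$
|E|\le C\mu,\qquad|\partial_jE|\le C\big(\mu+e^{-d_j/\mu}\big).\tag{S11}
$$

For large $H$ these errors are below $\sigma/3$, the second wherever $d_j\ge\sigma$. Together with (S9), this proves Theorem 1. ∎

The argument is unchanged if the initial state carries a perturbation obeying bounds of the form (S11).

## VI. Templates for Threaded Links

**Lemma 4.** *There are constants $K_0$ and $r_0$ such that every threaded link has a position $L$ in some box $\Omega$, and a template $\psi_0:\Omega\to\mathbb C$ with $\|\psi_0\|_{C^2}\le K_0$, with the following properties. In coordinates $(\ell,\xi)$ on the tube $|\xi|\le2r_0$ around $L$, with $\ell$ arclength and $\xi\in\mathbb C$ normal displacement,*

$$
\psi_0=e^{i\alpha_0(\ell)}\,\frac{\xi}{2r_0}\qquad(|\xi|\le r_0).
$$

*Elsewhere $|\psi_0|\ge1/2$, and outside the tube $|\psi_0|=1$. The tube keeps a fixed distance from the side walls, and is vertical within a fixed distance of the faces.*

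*Proof.* Draw a diagram of the link on a square grid of spacing $1/3$. Run the strands at height $1/3$, raising them to $2/3$ at overcrossings, and end each arc with a vertical segment. Choose $\Omega$ with a margin around the diagram.

Join the ends by lattice paths outside $\Omega$, within $-1\le\zeta\le2$, to form a closed oriented link $\hat L$. There is room to do so if the diagram is sufficiently spread out. Round each corner in a standard way, and choose positively oriented normal frames by a fixed local rule. In any window of given size, $\hat L$ and its frame then have one of finitely many forms, up to lattice translation. This list does not depend on the link. In particular, one small $r_0$ serves for all links.

Let $\omega$ be a smooth area form on the unit sphere, with total integral $\pm2\pi$, supported within $45^\circ$ of the upward direction. For $\mathbf r\notin\hat L$, choose a Seifert surface of $\hat L$ that avoids $\mathbf r$. Let $k(\mathbf r,\mathbf n)$ be its signed intersection number with the ray from $\mathbf r$ in direction $\mathbf n$, and define

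$$
\theta(\mathbf r)=\int_{S^2}k(\mathbf r,\mathbf n)\,\omega.
$$

Changing the surface adds a constant integer to $k$, so $e^{i\theta}$ is well defined. It is smooth off $\hat L$, since $\theta$ is the integral over the surface of the pullback of $\omega$ by radial projection. The angle $\theta$ jumps by $2\pi$ across the surface, so $e^{i\theta}$ winds once around every strand. We fix the sign of $\omega$ to make this winding positive.

As a function of $\mathbf n$, the integer $k$ jumps by $\pm1$ across the apparent position of $\hat L$. Hence $e^{i\theta(\mathbf r)}$ depends only on the part of $\hat L$ in the upward $45^\circ$ cone at $\mathbf r$. For $\mathbf r\in\Omega$, this part lies within distance $2\sqrt2$.

On the shell $r_0\le|\xi|\le2r_0$, write

$$
e^{i\theta}=\frac{\xi}{|\xi|}\,e^{i\alpha_0(\ell)}\,e^{i\alpha(\ell,\xi)},\qquad\alpha(\ell,r_0)=0.
$$

The function $\alpha$ is real and single valued, because the winding in each normal disc has been removed. Put $\psi_0=e^{i\theta}$ outside the tube, and inside it put

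$$
\psi_0=a_1(|\xi|)\,\frac{\xi}{|\xi|}\,e^{i\alpha_0(\ell)}\,e^{i\,a_2(|\xi|)\,\alpha(\ell,\xi)}.
$$

Here $a_1$ and $a_2$ are fixed smooth nondecreasing functions, equal to $|\xi|/2r_0$ and $0$ respectively for $|\xi|\le r_0$, and both equal to $1$ near $2r_0$.

Every step is local. On each lattice cell, $\psi_0$ is therefore one of finitely many smooth functions, which gives the bound $K_0$. ∎

*Proof of Theorem 2.* By Lemma 2 we can choose $R$ so that $\Pi^{-1}(Q)$ lies in $|\eta|\le R/4$, and $W(\eta)$ is within $\sigma/2$ of $\Gamma$ for $|\eta|\ge R$. Apply Theorem 1 to $\psi=R\psi_0$, with $K=RK_0$ and a tolerance $\sigma'\le\sigma/2$ to be fixed. The ideal $(u,v)$ field is $\Pi(e^{\Lambda t}R\psi_0)$, and $|e^{\Lambda t}\eta|\ge|\eta|$.

Outside the inner tube $|\xi|\le r_0$, the argument of $\Pi$ lies in a fixed compact subset of $|\eta|\ge R/2$. The ideal field therefore stays a fixed distance from $Q$. For small $\sigma'$, the true field has no filament there.

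On each normal disc of the inner tube, the ideal field is

$$
\xi\mapsto\Pi\big(e^{\Lambda t}R\,e^{i\alpha_0}\xi/2r_0\big).
$$

This is an orientation-preserving embedding whose image contains a fixed neighbourhood of $Q$. These embeddings form a compact family, indexed by $e^{i\alpha_0}$ and $t\in[0,\tau]$, that does not depend on $L$.

For small $\sigma'$, Theorem 1 controls all derivatives tangent to the discs. Indeed, the tube avoids the side walls, and near the faces the discs are horizontal, so only lateral derivatives are needed there.

We can therefore fix $\sigma'$, independently of $L$, so that on every disc the true field is also an orientation-preserving embedding whose image covers $Q$. Each $\mathbf c\in Q$ is then attained exactly once on each disc, with nonzero Jacobian. By the implicit function theorem, the filament is a $C^1$ graph over $L$, on which $\mathbf B$ has a positive component along $L$. Shrinking this graph to $\xi=0$ gives the isotopy in (a).

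Outside the outer tube, $|R\psi_0|=R$, so $X$ is within $\sigma$ of $\Gamma$. On each meridian the ideal field winds once around $\mathbf c$ while keeping a fixed distance from it, so the true field does too. This proves (b). Since $K$ and $\sigma'$ do not depend on $L$, neither do $\kappa$, $H$ or the schedule. ∎
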